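\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\eps{\varepsilon}
\newcommand\GG{\mathbb G}
\newcommand\E{\mathbb E}

\title{A sharp robust version of the Kostochka--Thomason theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka and Thomason proved that average degree $d$ forces a complete minor of order $\Omega(d/\sqrt{\log d})$. We determine how much of this survives when each edge is kept independently with probability $p$. For every graph $G$ of average degree $d$ and every $p\geq(1+\eps)/d$, the random subgraph $G_p$ has, with high probability, a complete minor of order $\Omega_\eps\big(d\sqrt{p/\log(2pd)}\big)$. At $p=(1+\eps)/d$ this is $\Omega_\eps(\sqrt d)$, which answers a question of Erde, Kang and Krivelevich. When $pd\to\infty$ we also find the best possible constant: the complete graph is an asymptotically worst host as long as $p\leq 0.715\ldots$, and a random graph takes over beyond that point. The proofs go through a hyperstability theorem for complete minors, in the spirit of recent work of Christoph, M\"uyesser and Wigderson on long cycles.
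\end{abstract}

\section{Introduction}

Let $h(G)$ be the largest $t$ for which $K_t$ is a minor of $G$. Kostochka \cite{Kos} and Thomason \cite{Th84} showed that graphs of average degree $d$ satisfy $h(G)=\Omega(d/\sqrt{\log d})$, and Thomason \cite{Th01} later found the optimal constant. The extremal examples are dense random graphs, whose complete minors were determined by Bollob\'as, Catlin and Erd\H os \cite{BCE}. Sparse random graphs were settled by Fountoulakis, K\"uhn and Osthus \cite{FKO}. They proved that, with high probability, $h(G(n,p))=\Theta(\sqrt n)$ when $pn>1$ is constant, and
\begin{equation}\label{eq:FKO}
h(G(n,p))=(1+o(1))\,n\sqrt{\frac{\log(1/(1-p))}{\log(pn)}}
\end{equation}
when $pn\to\infty$ and $p$ is bounded away from $1$.

These two lines of work meet in the study of $G_p$, the graph obtained from an arbitrary host $G$ by keeping each edge independently with probability $p$. Suppose that $G$ has minimum degree $d$ and $p=(1+\eps)/d$. Frieze and Krivelevich \cite{FK} proved that $G_p$ is likely to be non-planar. Erde, Kang and Krivelevich \cite{EKK} proved that $h(G_p)=\Omega(\sqrt{d/\log d})$. They removed the logarithm for hosts with $O(d)$ vertices, and asked whether it can always be removed. As far as we know, theirs is the best previous bound.

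Our first theorem answers this question. It needs only average degree, and it covers every larger $p$ as well. Throughout, \emph{with high probability} (whp) means with probability tending to $1$ as $d\to\infty$, uniformly in the host and in $p$.

\begin{theorem}\label{thm:order}
For every $\eps>0$ there is $c>0$ such that the following holds. If $G$ has average degree $d$ and $(1+\eps)/d\leq p\leq1$, then whp
\[
h(G_p)\geq c\,d\sqrt{\frac{p}{\log(2pd)}}.
\]
In particular, whp $h(G_p)=\Omega_\eps(\sqrt d)$ when $p=(1+\eps)/d$.
\end{theorem}

The host $K_{d+1}$ shows that $1+\eps$ cannot be replaced by $1-\eps$. Once $pd$ is large, we can identify the constant. Put
\[
\gamma(p)=\min_{0<q\leq1}\frac{\sqrt{\log(1/(1-pq))}}{q}.
\]
The function $x^{-2}\log(1/(1-x))$ decreases up to $\lambda=0.7153\ldots$ and increases afterwards. So $\gamma(p)=\sqrt{\log(1/(1-p))}$ for $p\leq\lambda$, and $\gamma(p)=p\gamma(1)$ for $p\geq\lambda$.

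\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there is $K$ such that the following holds. If $G$ has average degree $d$ and $K/d\leq p\leq 1$, then whp
\[
h(G_p)\geq(1-\eps)\,\gamma(p)\,\frac{d}{\sqrt{\log(pd)}}.
\]
\end{theorem}

This is best possible for every $p$. By \eqref{eq:FKO}, it is attained by $K_{d+1}$ when $p\leq\lambda$, and by a typical $G(pd/\lambda,\lambda/p)$ when $p>\lambda$. The range $p\geq\lambda$ follows at once from Thomason's theorem, so the content lies in $p<\lambda$. There, applying Thomason's theorem to $G_p$ loses a factor of order $\sqrt p$.

Both results come from the following hyperstability theorem. It describes every host for which $h(G_p)$ is within a constant factor of the minimum above, and it assumes nothing about the number of edges.

\begin{theorem}\label{thm:hyper}
For all $C,c>0$ there is $K$ such that the following holds whenever $K/d\leq p\leq1$. For every $n$-vertex graph $G$, either whp $h(G_p)\geq Cd\sqrt{p/\log(pd)}$, or the deletion of at most $cdn$ edges leaves components with at most $Kd$ vertices each.
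\end{theorem}

For $p=1$, this says that a $K_t$-minor-free graph falls into components of order $O_c(t\sqrt{\log t})$ once $cnt\sqrt{\log t}$ edges are deleted. The near-extremal $K_t$-minor-free graphs were described by Myers \cite{Myers}.

Our strategy is the one Christoph, M\"uyesser and Wigderson \cite{CMW} used for long cycles in $G_p$, building on Pokrovskiy \cite{Pok}. One splits an arbitrary host into a few kinds of pieces and shows that every kind except the dense one gives much more than is required. The sharp constant is then decided by a dense problem. The decomposition of \cite{CMW} does not suffice here, since its regular cores, which carry very long cycles, may have too few edges to carry large minors. We therefore prove a structure theorem adapted to minors.

There is a second difference. In the non-dense cases we do not construct the minor directly. We contract connected sets of bounded size, using half of the randomness, and obtain a new percolation problem in which $pd^2$ has grown by a large constant factor. This step can be repeated until the problem becomes dense. Losing only constants in the last step is what avoids the factor $\sqrt{\log d}$ of \cite{EKK}.

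Several ingredients have precedents. Density increments by bounded contractions appear in work of Norin, Postle and Song \cite{NPS}, and random walks were used to build branch sets by Krivelevich and Nenadov \cite{KN}. In the dense case, we choose random branch sets and discard the atypical ones, as in \cite{Th01}, and we join the remaining non-adjacent pairs by paths of increasing length, as in \cite{FKO}. Near $p=1/d$ we begin, as in \cite{EKK}, by cutting large components into small trees.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:structure} states the structure theorem, and Section~\ref{sec:tools} collects tools. Sections~\ref{sec:hubs}, \ref{sec:expanders} and \ref{sec:blobs} treat its three cases, and the structure theorem itself is proved in Section~\ref{sec:expanders}. The main results are deduced in Section~\ref{sec:final}. Logarithms are natural, and we ignore rounding where it has no effect.

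\section{A structure theorem for weighted graphs}\label{sec:structure}

\subsection{Weightings and reductions}

Contractions create parallel edges, so we work with weights. A \emph{weighting} $w$ on a set $V$ assigns a number $w(uv)\geq0$ to each pair of distinct vertices, and we set $w(vv)=0$. Write $w(X,Y)=\sum_{u\in X,v\in Y}w(uv)$. The \emph{degree} of $v$ is $w(v)=w(\{v\},V)$. Components are those of the graph of pairs with positive weight, and to \emph{delete} a pair is to set its weight to zero.

The random graph $\GG(w)$ contains each pair $uv$ independently with probability $1-e^{-w(uv)}$. Equivalently, $uv$ carries a Poisson clock of rate $w(uv)$, and is an edge if the clock rings by time $1$. Thus $\GG(w_1+w_2)$ is the union of independent copies of $\GG(w_1)$ and $\GG(w_2)$.

From now on $D\geq1$, $0<p\leq1$ and
\[
d=D/p,
\]
and $d$ is large in terms of all constants. A weighting is \emph{$p$-bounded} if all its weights are at most $p$. It is a \emph{$(D,p)$-weighting} if in addition its average degree is at least $D$, in which case it has at least $d$ vertices. If $G$ has average degree $d$, then giving each edge weight $p$ produces a $(pd,p)$-weighting $w$, and we may couple so that $\GG(w)\subseteq G_p$.

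\begin{definition}
We say that $w$ \emph{reduces to} $(D',p')$ if there is a random weighting $w'$, which is a $(D',p')$-weighting with probability $1-O(1/d)$, such that $\GG(w')$ can be coupled to be a minor of $\GG(w)$.
\end{definition}

The implicit constant depends only on the constants in the statement at hand. Every reduction will arise in one of two ways. The first is restriction to a subset of $V$. For the second, write $w\geq w_1+w_2$, reveal $\GG(w_1)$, and find disjoint connected sets $B_1,\dots,B_m$ in it. Then any weighting on $[m]$ with $w'(ij)\leq w_2(B_i,B_j)$ can be used.

\subsection{Statement of the structure theorem}

\begin{definition}
A \emph{$K$-blob} is a $p$-bounded weighting on a set $V$ of at most $Kd$ vertices, with all degrees in $[D/K,KD]$, such that $w(X,V\setminus X)\geq D|X|/K$ whenever $|X|\leq|V|/2$.
\end{definition}

\begin{theorem}\label{thm:structure}
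For all $C\geq2$, $0<\eta<1$ and $\Lambda\geq C/\eta$ there is $K$ such that, if $D\geq K$, every $p$-bounded weighting $w$ on a set $V$ of $n$ vertices satisfies one of the following.
\begin{description}
\item[Hubs] Some set $B$ of at most $n/\Lambda$ vertices has $w(B,V\setminus B)\geq\eta Dn$.
\item[Denser minor] $w$ reduces to $(CD,p)$.
\item[Blobs] After deleting pairs of total weight at most $3\eta Dn$, every component with more than one vertex is a $K$-blob.
\end{description}
\end{theorem}

Typical examples of the three outcomes are a very unbalanced complete bipartite graph, a regular graph of large girth, and a disjoint union of cliques.

\section{Tools}\label{sec:tools}

We use the inequalities of Chernoff, McDiarmid, Efron--Stein and Harris in their standard forms.

\subsection{Known results on minors}

\begin{theorem}[Thomason \cite{Th01}]\label{thm:Thomason}
\textup{(a)} Every graph of average degree at least $D$ has a complete minor of order $(\gamma(1)-o(1))D/\sqrt{\log D}$, as $D\to\infty$.

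\textup{(b)} Fix $\eps>0$. If $n$ is large, every $\eps n$-connected graph on $n$ vertices with edge density $\rho\in[\eps,1-\eps]$ has a complete minor of order at least $(1-\eps)n\sqrt{\log(1/(1-\rho))/\log n}$.
\end{theorem}

\begin{theorem}[Norin and Postle \cite{NP}]\label{thm:NP}
There is a constant $C_0$ such that, for $t\geq3$, every $K_t$-minor-free bipartite graph with parts $A$ and $B$ has at most $C_0t\sqrt{\log t}\sqrt{|A||B|}+(t-2)(|A|+|B|)$ edges.
\end{theorem}

\subsection{Random walks}

For a weighting with positive degrees, let $P(u,v)=w(uv)/w(u)$. This walk is reversible, with stationary distribution $\pi(v)$ proportional to $w(v)$. We need two forms of Cheeger's inequality (see \cite{Chung}). Say that $X$ is \emph{$\phi$-expanding} if $w(X,V\setminus X)\geq\phi\sum_{v\in X}w(v)$.
\begin{itemize}
\item If every $X$ with $\pi(X)\leq1/2$ is $\phi$-expanding, then the second eigenvalue of $P$ is at most $1-\phi^2/2$.
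\item If every subset of $S$ is $\phi$-expanding, then $\mathbf 1_SP\mathbf 1_S$ has norm at most $1-\phi^2/2$ on $L^2(\pi)$.
\end{itemize}

\subsection{Spiders}\label{sec:spiders}

Let $w$ be $p$-bounded on $n$ vertices, with degrees in $[D/\Lambda,\Lambda D]$. Then
\begin{equation}\label{eq:walk}
\frac1{\Lambda^2n}\leq\pi(v)\leq\frac{\Lambda^2}n\qquad\text{and}\qquad P(u,v)\leq\frac\Lambda d.
\end{equation}
A \emph{$(k,L)$-spider} consists of a root with law $\pi$ and $k$ \emph{legs}. Given the root, the legs are independent random walks from it, each of length $L$ or $L+1$ with equal probability. Each position on a leg has law $\pi$.

We sample $m$ independent spiders together with $\GG(\sigma w)$, for a constant $\sigma>0$, as follows. Give each vertex $v$ an infinite stack of independent entries with law $P(v,\cdot)$, and an independent Poisson variable $N_v$ of mean $\sigma w(v)/2$. Joining every $v$ to the first $N_v$ entries of its stack produces $\GG(\sigma w)$. Whenever a leg steps from $v$, it uses the next unused entry of that stack. Call $v$ \emph{alive} if $N_v\geq k$. These events are independent of each other and of the spiders, and their probabilities tend to $1$ as $D\to\infty$.

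List the $m$ roots and all later positions on all legs. A leg is \emph{clean} if each of its vertices, including the root, is alive and appears exactly once in this list. The \emph{body} of a spider is the union of its clean legs, and $E_i$ denotes the set of far ends of the clean legs of spider $i$. We record two properties.
\begin{itemize}
\item[(S1)] The non-empty bodies are disjoint and connected in $\GG(\sigma w)$. Indeed, at most $k$ entries are used from the stack of any vertex of a clean leg.
\item[(S2)] Changing one spider, or whether one vertex is alive, affects the cleanliness of $O(k^2L)$ legs. Indeed, a vertex lies on at most $k$ clean legs.
\end{itemize}

\section{Hubs}\label{sec:hubs}

If a small set meets much of the weight, we gain by contracting stars around it.

\begin{lemma}\label{lem:hubs}
For all $C\geq2$ and $0<\eta<1$ there are $k$ and $\Lambda_0$ such that the following holds for $\Lambda\geq\Lambda_0$ and $p\leq1/k$. Let $w$ be $p$-bounded on $n$ vertices, and suppose that the pairs meeting some set $B$ with $|B|\leq n/\Lambda$ have total weight at least $\eta Dn$. Then $w$ reduces to a pair $(D',p')$ with
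\[
CD\leq D'\leq kD,\qquad p'\leq kp,\qquad D'^2/p'\geq CD^2/p.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil2^{10}C/\eta^2\rceil$. If some subset spans average degree at least $CD$, we take $(D',p')=(CD,p)$. Assume that none does. Then fewer than $|B|$ vertices $a\notin B$ have $w(a,B)\geq CD$. These vertices and $B$ together span weight at most $CD|B|\leq\eta Dn/2$. So the set $A$ of all other vertices has $w(A,B)\geq\eta Dn/2$.

Keep only the pairs between $A$ and $B$. Repeatedly remove vertices of $A$ of degree below $\eta D/8$, and vertices of $B$ of degree below $\eta\Lambda D/8$. This removes weight at most $\eta Dn/4$, so non-empty sets $A',B'$ remain. Note that $|B'|\geq\eta d/8$.

In $\GG(w/2)$, let each $a\in A'$ choose the vertex of $B'$ whose clock with $a$ rings first, if any rings. A choice is made with probability at least $1-e^{-\eta/16}\geq\eta/32$, and it is then $b$ with probability at least $w(ab)/(CD)$. Hence the expected number of vertices choosing a given $b\in B'$ is at least $\eta^2\Lambda/(256C)\geq4k$. With probability at least $3/4$, at least $k$ vertices choose $b$. For distinct $b$ these events are negatively correlated \cite{DR}. By Chebyshev's inequality, with probability $1-O(1/d)$, at least half of them occur.

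Form a star with $k$ leaves at each such $b$, and regard the other vertices of $B'$ as stars without leaves. Let $w'$ record the weight, in the unused half of $w$, between the leaves of one star and the centre of another. Then $w'$ is $kp$-bounded. Each of at least $k|B'|/2$ leaves contributes at least $(\eta D/8-p)/2\geq\eta D/32$. So $w'$ has average degree at least $\eta kD/32$, and $(D',p')=(\eta kD/32,kp)$ has the required properties.
\end{proof}

\section{Large expanders}\label{sec:expanders}

If all sets of size $O(d)$ expand, the legs of a spider spread out. Contracting spiders then raises the degrees without creating heavy pairs.

\begin{lemma}\label{lem:expander}
For all $C,\Lambda\geq2$ and every sufficiently large $K$ there is $D_0$ such that the following holds for $D\geq D_0$. Let $w$ be $p$-bounded on $n>2Kd$ vertices, with degrees in $[D/\Lambda,\Lambda D]$. Suppose that $w(X,V\setminus X)\geq D|X|/\log^2K$ whenever $|X|\leq Kd$. Then $w$ reduces to $(CD,p)$.
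\end{lemma}

\begin{proof}
Let $L=\lceil\log^6K\rceil$. We first show that, for all vertices $r,y$, the end $X$ of a random walk of length $\ell\geq L$ from $r$ satisfies
\begin{equation}\label{eq:spread}
\E\,w(Xy)\leq3\Lambda^3p/K.
\end{equation}
The argument is a truncation of the kind used by Lov\'asz and Simonovits \cite{LS}.

Let $f_0=w(\cdot\,y)/p$, $f_j=P^jf_0$, $\tau=2\Lambda^3/K$ and $g_j=\max(f_j-\tau,0)$. By stationarity, $\sum_vw(v)f_j(v)\leq\Lambda^2Dd$, so the support of $g_j$ has at most $Kd/2$ vertices. Also $0\leq g_{j+1}\leq Pg_j$. Write $\|g\|^2=\sum_vw(v)g(v)^2$ and $\phi=1/(\Lambda\log^2K)$. Cheeger's inequality, applied to the union of the supports of $g_j$ and $g_{j+1}$, gives $\|g_{j+1}\|\leq(1-\phi^2/2)\|g_j\|$. Since $\|g_0\|^2\leq\Lambda^2Dd$, we get
\[
(Pg_j)(r)^2\leq\sum_vP(r,v)g_j(v)^2\leq\frac{\Lambda^2}{Dd}\|g_j\|^2\leq\Lambda^4(1-\phi^2/2)^{2j}.
\]
Hence $f_\ell(r)\leq\tau+\Lambda^2(1-\phi^2/2)^{\ell-1}\leq3\Lambda^3/K$, which is \eqref{eq:spread}.

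Now put $k=\lceil\sqrt K\rceil$ and $m=\lfloor n/(kL^3)\rfloor$, and sample $m$ independent $(k,L)$-spiders together with $\GG(w/2)$. Define
\[
w'(ij)=\min\Big\{p,\ \frac{w(E_i,E_j)}{70\Lambda^3}\Big\}.
\]
By (S1), this is a valid reduction once the spiders with empty bodies are dropped, and dropping them can only raise the average degree.

Fix a leg of spider $i$ and a leg of spider $j\neq i$, with ends $X$ and $Y$. By \eqref{eq:walk}, $\E\,w(XY)\geq D/(\Lambda^5n)$. Reweight the probability space by $w(XY)$. This changes the law of these two legs, but not the conditional law of anything else. We make four estimates in the reweighted space.
\begin{itemize}
\item The first leg, the pair $XY$ and the reversed second leg form a walk. By reversibility, its law has density at most $\Lambda^4$ with respect to a stationary random walk of the same length. So it repeats a vertex with probability $O(1/d)$. The other legs of spiders $i$ and $j$ step onto it with probability $O(1/d)$.
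\item The remaining spiders have at most $2n/L^2$ positions. They meet the walk with probability at most $(2L+4)\cdot2\Lambda^2/L^2\leq1/10$.
\item If $D_0$ is large, all vertices of the walk are alive with probability at least $9/10$.
\item Let $W$ be the sum of $w(X'Y')$ over all $k^2$ choices of an end $X'$ of spider $i$ and an end $Y'$ of spider $j$. By \eqref{eq:spread}, $\E W\leq p+k^2\cdot3\Lambda^3p/K\leq7\Lambda^3p$. So $W\leq70\Lambda^3p$ with probability at least $9/10$.
\end{itemize}
Thus, with reweighted probability at least $1/2$, both legs are clean and the minimum defining $w'(ij)$ equals its second term. Summing over the $k^2$ pairs of legs gives $\E\,w'(ij)\geq k^2D/(140\Lambda^8n)$. The expected average degree of $w'$ on $[m]$ is therefore at least
\[
\frac{kD}{300\Lambda^8L^3}\geq2CD,
\]
because $k\geq\sqrt K$ while $L$ is polylogarithmic in $K$.

By (S2), changing one spider or the status of one vertex changes the total weight of $w'$ by $O(D)$. There are $O(n)$ such variables and $m=\Omega(n)$. By McDiarmid's inequality, the average degree is at least $CD$ with probability $1-e^{-\Omega(n)}$.
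\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If some subset spans average degree at least $CD$, we have a denser minor. Otherwise $B=\{v:w(v)>C\Lambda D\}$ has at most $n/\Lambda$ vertices, and spans weight at most $CD|B|/2\leq\eta Dn$. Unless we have hubs, the pairs meeting $B$ have weight at most $2\eta Dn$. Delete them.

Let $K_0$ be large. Perform the following operations for as long as possible, always preferring the first.
\begin{enumerate}
\item If a vertex has positive degree below $\eta D/2$, delete all pairs containing it.
\item If a component $U$ has a subset $X$ with $|X|\leq\min\{K_0d,|U|/2\}$ and $w(X,U\setminus X)<D|X|/\log^2K_0$, delete the pairs between $X$ and $U\setminus X$.
\end{enumerate}
The first operation costs at most $\eta Dn/2$ in total. For the second, charge $D/\log^2K_0$ to each vertex of $X$. After a charge, the component of a vertex has at most $K_0d$ vertices, and at most half as many as before. At the time of a charge it has at least $\eta d/2$ vertices. So each vertex is charged at most $\log_2(2K_0/\eta)+2$ times, and the second operation also costs at most $\eta Dn/2$.

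At the end, all non-zero degrees lie in $[\eta D/2,C\Lambda D]$. If some component has more than $2K_0d$ vertices, Lemma~\ref{lem:expander} applied to it gives a denser minor. Otherwise all non-trivial components are $2K_0$-blobs. Take $K$ to be the larger of $2K_0$ and the constant $D_0$ of Lemma~\ref{lem:expander}.
\end{proof}

\section{Blobs}\label{sec:blobs}

The next lemma is the source of the sharp constant for small $p$. It says that a blob has a complete minor essentially as large as a binomial random graph with the same expected number of edges.

\begin{lemma}\label{lem:blob}
For all $0<\eps<1$ and $K\geq2$ there are $D_0$ and $p_0>0$ such that the following holds for $D\geq D_0$ and $p\leq p_0$. If $w$ is a $K$-blob and $S=\sum_vw(v)$, then whp $h(\GG(w))\geq(1-\eps)\sqrt{S/\log D}$.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices, so that $d/K\leq n\leq Kd$ and $Dn/K\leq S\leq KDn$. Put $\delta=\eps/100$ and $\alpha=1/(8K^4)$. Choose, in this order, $\xi$ small, $L$ large, $k$ large and $\theta$ small. Then choose $D_0$ large and $p_0$ small. Set
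\[
t=\Big\lfloor(1-\eps/2)\sqrt{S/\log D}\Big\rfloor,\qquad\kappa=n/t,\qquad m=\theta n.
\]
We have
\begin{equation}\label{eq:kappa}
\kappa^2\geq\frac{n\log D}{KD}\geq\frac{\log D}{K^2p}.
\end{equation}
In particular $\kappa\to\infty$ as $d\to\infty$, since either $D\geq\sqrt d$ or $1/p\geq\sqrt d$. Also $t^2/D\to\infty$.

We view $\GG(w)$ as the union of independent layers: four copies of $\GG(\delta w)$ and one of $\GG((1-4\delta)w)$. Each of the five steps below uses a new layer.

\medskip\noindent\emph{Step 1: spiders that see almost everything.}
Sample $m$ independent $(k,L)$-spiders in the first layer. As $\theta$ is small, they occupy at most $\xi n$ vertices. Say that spider $i$ \emph{sees} $v$ if $w(v,E_i)\geq\alpha kp$, and call it \emph{good} if it sees all but at most $\xi n$ vertices.

Fix a root $r$ and a vertex $v$, and let $f=w(v\,\cdot)/p$. By \eqref{eq:walk}, $\pi(f)\geq K^{-4}=8\alpha$ and $P(r,u)\leq K^4\pi(u)$. The second eigenvalue of $P$ is at most $1-1/(2K^4)$. Using Cauchy--Schwarz for the first step of the walk,
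\[
\Big|\tfrac12(P^L+P^{L+1})f(r)-\pi(f)\Big|\leq K^2\max_{-1\leq x\leq1-1/(2K^4)}|x|^{L-1}\frac{1+x}2\leq4\alpha.
\]
So, given the root, the weights from $v$ to the $k$ ends are independent, lie in $[0,p]$, and have mean at least $4\alpha p$. Their sum is below $2\alpha kp$ with probability at most $1/(\alpha k)$. As $k$ is large, with probability at least $9/10$ this happens for at most $\xi n$ vertices $v$.

By \eqref{eq:walk} and the choice of $\theta$ and $D_0$, each leg fails to be clean with probability at most $\alpha/10$. So with probability at least $9/10$, at most $\alpha k$ legs of a given spider are not clean. Hence each spider is good with probability at least $4/5$. By (S2) and McDiarmid's inequality, whp there are $m/2$ good spiders. We fix these.

\medskip\noindent\emph{Step 2: a long chain.}
Let $X$ be the set of vertices lying on no spider. Join a good spider $i$ to $v\in X$ if the second layer has an edge from $v$ to $E_i$. Between any $m/20$ good spiders and any $n/4$ vertices of $X$ there is weight at least $(m/20)(n/4-\xi n)\alpha kp=\Omega(Dn)$. As $D_0$ is large, a union bound over at most $4^n$ choices shows that whp every two such sets are joined.

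Run depth-first search in this bipartite graph. Recall that the stack is always a path, and that no edge joins a finished vertex to an unvisited one. Stop when either $m/20$ spiders or $n/4$ vertices of $X$ are finished. The first cannot be the reason for stopping, since more than $n/4$ vertices of $X$ would still be unvisited. So fewer than $m/20$ spiders are finished, fewer than $m/20$ are unvisited, and the stack contains at least $2m/5$ spiders.

Call this path the \emph{chain}. Any stretch of it, consisting of bodies and the vertices of $X$ between them, is connected in $\GG(w)$. Cut from its beginning $t$ disjoint stretches $R_1,\dots,R_t$, each with $s=\lfloor m/(10t)\rfloor$ spiders. Since $\kappa\to\infty$, we have $st\geq m/20$. The rest of the chain is the \emph{reserve}, and contains at least $3m/10$ spiders.

\medskip\noindent\emph{Step 3: random branch sets.}
Let $Y_i$ be the set of vertices of $X$ that are off the chain and are seen by at least half of the spiders of $R_i$. By averaging, $|Y_i|\geq(1-4\xi)n$.

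For $v\in Y_i$, the clocks of the third layer between $v$ and $R_i$ have total rate at least $\rho=\delta\alpha kps/2$. Thin them to rate exactly $\rho$, and add a dummy clock of rate $\rho$ for each $(v,i)$ with $v\notin Y_i$. Give $v$ the label $i$ of its first clock to ring, if any rings, and let $B_i$ consist of the vertices of $Y_i$ with label $i$. Then the sets $R_i\cup B_i$ are disjoint and connected. Labels of different vertices are independent. Since $t\rho=\Omega(D)$, each $v\in Y_i$ lies in $B_i$ with probability $(1-e^{-t\rho})/t\in[(1-\xi)/t,1/t]$.

As $\xi$ is small, $\E\,w(v,B_i)\geq(1-\delta/2)w(v)/t$ for every vertex $v$, and $\E\sum_{u\in B_i}w(u)\geq(1-\delta/2)S/t$. In both sums, the mean is at least $\kappa/(2K^2)$ times the largest possible term. Put
\[
Z_i=\{v:w(v,B_i)<(1-\delta)w(v)/t\}.
\]
By Chernoff's inequality there is $b=b(\delta,K)>0$ such that $\Pr(v\in Z_i)\leq e^{-2b\kappa}$ for every $v$, and $\sum_{u\in B_i}w(u)<(1-\delta)S/t$ has probability at most $e^{-b\kappa}$. Call $i$ \emph{typical} if
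\[
|Z_i|\leq e^{-b\kappa}n\qquad\text{and}\qquad\sum_{u\in B_i}w(u)\geq(1-\delta)S/t.
\]
By Markov's inequality, whp all but $\delta t$ indices are typical. Discard the others.

Let $y=\delta/K^2$. Call a pair $i<j$ of typical indices \emph{deficient} if $|B_j\cap Z_i|\geq y\kappa$. Given $B_i$, the other vertices lie in $B_j$ independently, each with probability at most $2/t$. So a pair is deficient with probability at most
\[
\big(2e\cdot e^{-b\kappa}/y\big)^{y\kappa}\leq e^{-by\kappa^2/2}.
\]
By \eqref{eq:kappa} and the choice of $p_0$, this is $o(1/D)$. Hence whp at most $t^2/(2D)$ pairs are deficient. For any other pair of typical indices, the degrees of the vertices of $B_j\cap Z_i$ sum to at most $y\kappa KD\leq\delta S/t$, and therefore
\begin{equation}\label{eq:pair}
w(B_i,B_j)\geq\frac{1-\delta}t\sum_{v\in B_j\setminus Z_i}w(v)\geq(1-3\delta)\frac S{t^2}.
\end{equation}

Finally, say that a reserve spider \emph{suits} $i$ if it sees at least $\kappa/2$ vertices of $B_i$. This fails with probability $e^{-\Omega(\kappa)}$. Call the spider \emph{useful} if it suits all but $t/\kappa$ indices. By Markov's inequality, whp the reserve contains at least $m/5$ useful spiders.

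\medskip\noindent\emph{Step 4: joining most pairs.}
Reveal $\GG((1-4\delta)w)$. Since $S/t^2\geq(1+\eps)\log D$, a pair satisfying \eqref{eq:pair} receives no edge with probability at most $D^{-1-\eps/2}$, independently of other pairs. Let $M$ be the graph on the typical indices whose edges are the pairs still not joined. By Chernoff's inequality, whp $M$ has at most $U_0=t^2/D$ edges. Note that $U_0\leq Kn/\log D\leq m/100$.

\medskip\noindent\emph{Step 5: joining the remaining pairs.}
Repeat the following, where $U$ is the current number of edges of $M$.
\begin{enumerate}
\item If $U\leq\delta t$, discard one end of every edge and stop.
\item Otherwise, if some index has degree at least $\Delta=\sqrt{UU_0}/(\delta t)$ in $M$, discard it.
\item Otherwise, take the next stretch $Q$ of the reserve containing $\ell(U)=\lceil\sqrt{U_0/U}\rceil$ useful spiders. Reveal the edges of the last layer between $Q$ and the sets $B_i$. If $Q$ is adjacent to both $B_i$ and $B_j$ for some edge $ij$ of $M$, add $Q$ to the $i$th branch set and remove one such edge $ij$ from $M$.
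\end{enumerate}
Rule 2 lowers $\sqrt U$ by at least $\sqrt{U_0}/(2\delta t)$, so it is applied at most $2\delta t$ times.

We claim that each application of rule 3 succeeds with conditional probability at least $1/2$. All but at most $2t/\kappa$ indices $i$ are suited by at least half of the useful spiders of $Q$. For these indices,
\[
\delta w(Q,B_i)\geq\frac{\delta\alpha k}4\,\kappa p\,\ell(U)\geq\frac{\delta\alpha k}{4}\cdot\frac{np}{\sqrt{DU}}\geq\frac{\delta\alpha k\sqrt D}{4K\sqrt U}\geq\frac8{\sqrt U}.
\]
So they become adjacent to $Q$ independently, each with probability at least $q=4/\sqrt U$. By thinning, we may take the probability to be exactly $q$.

Since $t^2\leq KDn$, we have $U_0/U\leq t/(\delta D)\leq K\kappa/\delta$. The exceptional indices therefore meet at most $2t\Delta/\kappa=O(U/\sqrt\kappa)$ edges of $M$, and $U'\geq U/2$ edges avoid them. The number of these edges with both ends adjacent to $Q$ has mean $U'q^2$ and variance at most $U'q^2+2U'\Delta q^3$. It is zero with probability at most
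\[
\frac1{U'q^2}+\frac{2\Delta}{U'q}\leq\frac18+\frac1{\delta\sqrt D}\leq\frac12,
\]
which proves the claim.

The number of useful spiders consumed is thus stochastically dominated by $\sum_{U\leq U_0}\ell(U)N_U$, where the $N_U$ are independent geometric variables of mean $2$. This sum has mean at most $6U_0\leq m/10$ and variance $O(U_0\log U_0)=o(m^2)$. So whp the reserve is not exhausted. At the end, at least $(1-4\delta)t$ branch sets remain, and they are disjoint, connected and pairwise adjacent.
\end{proof}

\section{Proof of main results}\label{sec:final}

We first iterate the structure theorem to obtain the right order of magnitude for large $D$. This bound then turns the first two outcomes of the structure theorem into very large minors.

\begin{lemma}\label{lem:order}
There are absolute constants $c_0>0$ and $D_*\geq2$ such that, for $D\geq D_*$, every $(D,p)$-weighting $w$ satisfies $h(\GG(w))\geq c_0\sqrt{D^2/(p\log D)}$ whp.
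\end{lemma}

\begin{proof}
Let $C=4$ and $\eta=1/12$. Take $k$ and $\Lambda\geq C/\eta$ from Lemma~\ref{lem:hubs}, then $K$ from Theorem~\ref{thm:structure}, and then $D_0,p_0$ from Lemma~\ref{lem:blob} with $\eps=1/2$. Put $p_1=\min\{p_0,1/k\}$, and let $D_*\geq\max\{k,K,D_0\}$ be large. Write $\Phi=D^2/p$. There are three cases.

If $p\geq p_1$, then whp $\GG(w)$ has average degree at least $D/4$. Theorem~\ref{thm:Thomason}(a) gives a complete minor of order $\Omega(D/\sqrt{\log D})=\Omega(\sqrt{\Phi/\log D})$.

If $p<p_1$ and Theorem~\ref{thm:structure} gives blobs, then one of them has average degree at least $D/2$. It has at least $d/2$ vertices, so its degrees sum to at least $\Phi/4$. Lemma~\ref{lem:blob} gives a complete minor of order at least $\frac14\sqrt{\Phi/\log D}$ whp.

Otherwise, directly or through Lemma~\ref{lem:hubs}, $w$ reduces to $(D',p')$ with $4D\leq D'\leq kD\leq D^2$, $p'\leq1$ and $\Phi'=D'^2/p'\geq4\Phi$. In particular $\Phi'/\log D'\geq\Phi/\log D$, and we repeat the argument with the new weighting.

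The process ends in one of the first two cases, because $D$ quadruples at each reduction and cannot exceed the number of vertices. After $j$ reductions the parameters satisfy $d_j\geq\sqrt{\Phi_j}\geq2^j\sqrt d$. So the probability that some reduction fails is $\sum_jO(1/d_j)=O(d^{-1/2})$, and the last step also succeeds whp.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

We prove a slightly stronger statement, which we need for Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:hyper}
For all $C\geq1$ and $0<c<1$ there is $K$ such that the following holds for $D\geq K$. If $w$ is $p$-bounded on $n$ vertices, then either whp $h(\GG(w))\geq C\sqrt{D^2/(p\log D)}$, or the deletion of pairs of total weight at most $cDn$ turns every non-trivial component into a $K$-blob.
\end{lemma}

\begin{proof}
Let $\eta=c/3$, and choose $C_1\geq2$ with $c_0\sqrt{C_1/2}\geq C$. Take $k\geq C_1$ and $\Lambda_0$ from Lemma~\ref{lem:hubs} for $C_1$ and $\eta$. Choose $\Lambda\geq\Lambda_0$ large in terms of $k$, $C$ and $\eta$, and apply Theorem~\ref{thm:structure} with $C_1,\eta,\Lambda$. We may enlarge the resulting $K$, and so assume that $D$ is large.

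If we obtain blobs, we are done. If we obtain a denser minor, or if we obtain hubs and $p\leq1/k$, then $w$ reduces to $(D',p')$ with $D\leq D'\leq D^2$ and $D'^2/p'\geq C_1D^2/p$. Lemma~\ref{lem:order} then gives the required minor.

It remains to treat hubs when $p>1/k$. Whp $\GG(w)$ has at least $\eta Dn/4$ edges between $B$ and its complement. Let $t=\lceil C\sqrt{D^2/(p\log D)}\rceil$, so that $t\leq2C\sqrt k\,D/\sqrt{\log D}\leq D$. If there is no $K_t$ minor, Theorem~\ref{thm:NP} bounds the number of these edges by
\[
\Big(\frac{2C_0C\sqrt k}{\sqrt\Lambda}+\frac{2C\sqrt k}{\sqrt{\log D}}\Big)Dn<\frac{\eta Dn}4,
\]
a contradiction.
\end{proof}

Theorem~\ref{thm:hyper} follows by giving each edge of $G$ weight $p$ and taking $D=pd$.

\subsection{Proof of Theorem~\ref{thm: sharp-dummy}}\label{thm: sharp-dummy-section}
\vspace{-2.2em}\noindent\phantom{x}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
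It suffices to prove the bound with $1-O(\eps)$ in place of $1-\eps$, for small $\eps$. If $p\geq\lambda$, then whp $G_p$ has average degree $(1-o(1))pd$, and Theorem~\ref{thm:Thomason}(a) applies. So let $p<\lambda$, and note that $\gamma(p)\leq2\sqrt p$.

Give each edge weight $p$, put $D=pd$, and apply Lemma~\ref{lem:hyper} with $C=2$ and $c=\eps/2$. In the first outcome we are done. In the second, $G$ has a subgraph $H$, of order $n'$ and average degree $d'\geq(1-\eps)d$, whose weighting is a $K$-blob. Take $D_0$ and $p_0\leq\eps$ from Lemma~\ref{lem:blob} for this $K$, and assume that $D\geq D_0$.

If $p\leq p_0$, the degrees of the blob sum to $pd'n'\geq(1-\eps)^2pd^2$. Lemma~\ref{lem:blob} gives $h(G_p)\geq(1-\eps)^2d\sqrt{p/\log(pd)}$ whp. This suffices, as $\gamma(p)\leq(1+\eps)\sqrt p$.

Now let $p_0<p<\lambda$. Each set $X\subseteq V(H)$ with $|X|\leq n'/2$ sends at least $d|X|/K$ edges to its complement in $H$. By Chernoff's inequality and a union bound, whp each such set sends at least $pd|X|/(2K)$ edges to its complement in $H_p$. A vertex cut of $H_p$ must then have at least $pd/(2K)\geq p_0n'/(2K^2)$ vertices. Whp $H_p$ also has density $(1+o(1))pq$, where $q=d'/(n'-1)\in[1/(2K),1]$. Theorem~\ref{thm:Thomason}(b) gives
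\[
h(H_p)\geq(1-o(1))\frac{d'}q\sqrt{\frac{\log(1/(1-pq))}{\log n'}}\geq(1-\eps-o(1))\,\gamma(p)\frac d{\sqrt{\log(pd)}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

For $pd\geq D_*$ the theorem is Lemma~\ref{lem:order}. By monotonicity, it remains to prove that whp $h(G_p)=\Omega_\eps(\sqrt d)$ when $p=(1+\eps)/d$ and $\eps\leq1$. Let $G$ have $n$ vertices, give each edge weight $p$, and put $D=1+\eps$.

Take $\Lambda$ from Lemma~\ref{lem:hubs} with $C=D_*$ and $\eta=\eps/10$. At most $n/\Lambda$ vertices have degree above $2\Lambda$. If the pairs meeting them have weight at least $\eta Dn$, then Lemmas~\ref{lem:hubs} and \ref{lem:order} finish the proof. Otherwise delete these pairs. The remaining weighting $w$ has maximum degree at most $2\Lambda$ and average degree at least $1+\eps/2$. Split it into $w_1=(1-\eps/8)w$ and $w_2=\eps w/8$, so that $w_1$ has average degree at least $1+\eps/4$.

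We first show that much of the weight lies among the large components of $\GG(w_1)$. The comparison with a multi-type branching process is in the style of \cite{BJR}. Let $\psi(x)=\int_0^x\log(1/(1-s))\,ds\leq x^2/2+x^3/2$, and choose $f\in[0,1]^V$ maximizing
\[
F(f)=\sum_{\{u,v\}}w_1(uv)f(u)f(v)-\sum_v\psi(f(v)).
\]
Comparison with the constant function $\eps/8$ gives $F(f)\geq\eps^3n/1024$. Optimality in each coordinate gives
\[
f(v)=1-\exp\Big(-\sum_uw_1(uv)f(u)\Big).
\]
Consider the branching process in which a particle of type $v$ has a Poisson number of children of type $u$, with mean $w_1(uv)$. By induction, the process started at $v$ reaches any given generation with probability at least $f(v)$.

Fix a large constant $k$. Until $k$ vertices have been found, the exploration of the component of $v$ in $\GG(w_1)$ can be coupled with this process. The coupling fails only if a type is repeated, which has probability at most $k(kp+2\Lambda p)=o(1)$. So $v$ belongs to the set $A$ of vertices in components of order at least $k$ with probability at least $f(v)-o(1)$. By Harris's inequality, the expected $w_1$-weight inside $A$ is at least $F(f)-o(n)$. One edge changes $A$ by at most $2k$ vertices, so the variance of this weight is $O(n)$ by the Efron--Stein inequality. Hence whp it is at least $\eps^3n/2000$. By Chebyshev's inequality, whp also $\sum_v\deg(v)^2=O_\Lambda(n)$, where degrees are taken in $\GG(w_1)$.

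Take a rooted spanning tree of each component in $A$. Repeatedly cut off a minimal rooted subtree with at least $k$ vertices, and add the final remainder to the last subtree removed. This partitions $A$ into at most $n/k$ connected sets. Each has size at most $k(\deg(v)+1)$, where $v$ is the root of its subtree. For a constant $\Delta$, the sets of size above $k(\Delta+1)$ cover at most $2k\sum_v\deg(v)^2/\Delta$ vertices. If $\Delta$ is large in terms of $k$, $\Lambda$ and $\eps$, discarding them loses $w_1$-weight at most $\eps^3n/8000$. The weight inside the other sets is $O(pn)=o(n)$.

So the $w_1$-weight between distinct remaining sets is at least $\eps^3n/4000$. Contract these sets and use $w_2\geq\eps w_1/8$. The result is a $k^2(\Delta+1)^2p$-bounded weighting of average degree at least $k\eps^4/16000$, which exceeds $D_*$ when $k$ is large. By Lemma~\ref{lem:order}, whp it yields a complete minor of order $\Omega_\eps(1/\sqrt p)=\Omega_\eps(\sqrt d)$. \qed

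\section{Concluding remarks}

When $pd>1$ is fixed, Theorem~\ref{thm:order} determines the least possible value of $h(G_p)$ only up to a constant factor. Theorem~\ref{thm:sharp} shows that this factor tends to $1$ as $pd$ grows. We do not know whether $K_{d+1}$ is an asymptotically worst host for each fixed value of $pd$, even among regular graphs. We have also made no attempt to optimize the dependence of $c$ on $\eps$ in Theorem~\ref{thm:order}, and it would be interesting to know what happens when $\eps\to0$ with $d$.

\makeatletter
\immediate\write\@auxout{\string\newlabel{thm: sharp-dummy}{{1.2}{2}{}{}{}}}
\makeatother
\end{document}
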